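\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Traces and free products over a nonarchimedean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Douba, Kubrak, and Tsouvalas: in a lattice of $\SL_3(k)$, with $k$ a nonarchimedean local field, every $\mathbb{Z}^2$ subgroup is virtually a free factor of an undistorted copy of $\mathbb{Z}^2*\mathbb{Z}$. A single trace estimate yields both the free product decomposition and the absence of distortion. We use no buildings, no arithmeticity, and no ping-pong sets.
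\end{abstract}

\maketitle

Throughout, $k$ is a nonarchimedean local field of arbitrary characteristic. We give a short proof of the following result of Douba, Kubrak, and Tsouvalas \cite[Thm.~1]{DKT}.

\begin{theorem}\label{thm:main}
Suppose that $\Lambda<\SL_3(k)$ is a lattice and that $\Delta'<\Lambda$ is isomorphic to $\mathbb{Z}^2$. Then there exist a subgroup $\Delta$ of finite index in $\Delta'$ and an element $g\in\Lambda$ of infinite order for which $\langle\Delta,g\rangle$ is the free product $\Delta*\langle g\rangle$ and is undistorted in~$\Lambda$.
\end{theorem}

\begin{remark}\label{rem:inputs}
We quote just two facts about lattices in $\SL_3(k)$. They are Zariski-dense in $\SL_3$, by the Borel density theorem \cite[Cor.~II.4.4]{Margulis}. They are also finitely generated, by property (T) \cite[Ch.~1]{BHV}; this is needed only to give meaning to the word ``undistorted.''
\end{remark}

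The proof in \cite{DKT} diagonalizes a finite-index subgroup of $\Delta'$ using the Bruhat--Tits building, and constructs ping-pong sets in $\mathbb{P}(k^3)$ by a computation with slopes. It then requires an element of $\Lambda$ whose attracting and repelling flags lie in a prescribed open set, and obtains one from Margulis's arithmeticity theorem and a result on tori in semisimple groups. A further argument rules out distortion. We make the choices in the opposite order: we first fix a generic $h\in\Lambda$, and only then choose $\Delta$. No approximation of flags is needed, and $g$ is simply the conjugate by $h$ of an element of $\Delta$. The point is that, up to scalars, the nontrivial elements of a suitable $\Delta$ are as close as we like to six fixed idempotent matrices, so that $h$ has to satisfy only finitely many conditions.

Several ingredients are borrowed. Passing to powers in order to control eigenvalues modulo a power of the maximal ideal is already a key step in \cite{DKT}; the limit of $n!$-th powers that we use for this purpose is familiar from Hida's ordinary projector \cite[\S 7.2]{Hida}. Moving a proximal element into general position by Zariski density goes back to Tits \cite{Tits}. Isolating a dominant term in a product of matrices is a classical way to recognize free products; see Shalen \cite{Shalen}. Proposition~\ref{prop:trace} below is a version of that argument, and takes the place of the folklore ping-pong estimate in \cite{DKT}. Related lower bounds on matrix coefficients are used by Tsouvalas \cite[\S 2]{Tsouvalas} to embed free products of discrete groups in special linear groups of larger dimension.

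We now fix notation. Let $\mathcal{O}$ be the ring of integers of $k$ and $\mathfrak{m}$ its maximal ideal. For a matrix $A$, put $\|A\|=\max_{i,j}|A_{ij}|$. This is the operator norm for the sup norm on $k^3$, so it is submultiplicative and bounds the absolute value of each eigenvalue. The word length of a group element $\gamma$ is written $|\gamma|$. Recall that if one term of a finite sum in $k$ is strictly larger in absolute value than all the others, then the sum has the same absolute value as that term. Recall also that, as $n\to\infty$,
\begin{equation}\label{eq:limit}
x^{n!}\longrightarrow
\begin{cases}1&\text{if }|x|=1,\\ 0&\text{if }|x|<1,\end{cases}
\qquad\text{uniformly in }x\in\mathcal{O}.
\end{equation}
Indeed, $x^{n!}$ is congruent to its limit modulo $\mathfrak{m}^j$ once $n$ exceeds both $j$ and the order of the finite group $(\mathcal{O}/\mathfrak{m}^j)^\times$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
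We use only that $\Lambda$ is discrete, Zariski-dense, and finitely generated. These properties persist when we replace $k$ by a finite extension or conjugate $\Lambda$, so we may assume that the abelian group $\Delta'$ is upper triangular.

We first diagonalize $\Delta'$. The homomorphism
\[
\ell(\gamma)=(\log|\gamma_{11}|,\log|\gamma_{22}|,\log|\gamma_{33}|)
\]
maps $\Delta'$ onto a discrete subgroup of the plane $P=\{x_1+x_2+x_3=0\}\subset\mathbb{R}^3$. If $\ell(\gamma)=0$, then by Cayley--Hamilton the positive powers of $\gamma$ lie in the compact set $\mathcal{O}I+\mathcal{O}\gamma+\mathcal{O}\gamma^2$. By discreteness $\gamma$ then has finite order, so $\gamma=1$. Thus $\ell$ identifies $\Delta'$ with a lattice in $P$. In particular, some $\delta\in\Delta'$ satisfies $|\delta_{11}|>|\delta_{22}|>|\delta_{33}|$. Conjugating by an upper triangular matrix, which does not change $\ell$, we make $\delta$ diagonal. Then all of $\Delta'$ is diagonal, since it commutes with $\delta$.

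Let $\mathcal{E}$ be the set of the six diagonal idempotent matrices other than $0$ and $I$. There is $h\in\Lambda$ such that \emph{no entry of $h^{-1}eh$ vanishes, for any $e\in\mathcal{E}$}. Indeed, as $\Lambda$ is Zariski-dense in the irreducible variety $\SL_3$, it suffices to see that no entry vanishes identically on the conjugacy class of $e$. Given $i\neq j$, we may conjugate by a signed permutation matrix so that $e_{ii}=1$ and $e_{jj}=0$. Then, with $E_{ij}$ the matrix unit, the conjugate $(I-E_{ij})e(I+E_{ij})=e+E_{ij}$ has nonzero $(i,i)$ and $(i,j)$ entries. Fix such an $h$, and choose $C>1$ so that every entry of $h^{-1}eh$ has absolute value at least $C^{-1}\|h^{-1}eh\|$, for all $e\in\mathcal{E}$.

Now let $\gamma\in\Delta'$ be nontrivial, and let $\lambda$ be an entry of $\gamma$ of largest absolute value. The diagonal entries of $\gamma/\lambda$ lie in $\mathcal{O}$. At least one is a unit, and not all are, because $\ell(\gamma)\ne0$. By \eqref{eq:limit}, there is therefore $e_\gamma\in\mathcal{E}$ such that
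\[
\lambda^{-n!}\,h^{-1}\gamma^{n!}h\longrightarrow h^{-1}e_\gamma h,
\]
and the convergence is uniform in $\gamma$. There are finitely many possible limits, and their entries are nonzero. So for all large $n$, independently of $\gamma$, each entry on the left has the same absolute value as its limit. Fix such an $n$, large enough that the diagonal entries of $t:=\delta^{n!}$ satisfy $|t_1/t_2|>C^2$ and $|t_2/t_3|>C^2$, and put
\[
\Delta=\{\gamma^{n!}:\gamma\in\Delta'\}.
\]
This subgroup has finite index in $\Delta'$, and for each nontrivial $\gamma\in\Delta$, every entry of $h^{-1}\gamma h$ has absolute value at least $C^{-1}\|h^{-1}\gamma h\|$. Moreover, since $\ell$ identifies $\Delta$ with a lattice in $P$, there is $\alpha>0$ such that for all $\gamma\in\Delta$,
\[
\log\|h^{-1}\gamma h\|\ \geq\ \max_i\ell_i(\gamma)\ \geq\ \tfrac12\max_i|\ell_i(\gamma)|\ \geq\ \alpha|\gamma|.
\]
Thus $\Gamma=h^{-1}\Delta h$ and $t$ satisfy the hypotheses of Proposition~\ref{prop:trace} below. Conjugating back by $h\in\Lambda$, we obtain the theorem with $g=hth^{-1}$.
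\end{proof}

\begin{remark}
The analogue of \eqref{eq:limit} over $\mathbb{R}$ fails: the functions $x^{n!}$ converge pointwise on $[-1,1]$, but not uniformly. The argument therefore says nothing about $\mathbb{Z}^2*\mathbb{Z}$ subgroups of $\SL_3(\mathbb{Z})$.
\end{remark}

\section{Undistorted free products from traces}

A finitely generated subgroup $H$ of a finitely generated group $\Lambda$ is \emph{undistorted} if word length in $H$ is bounded above by an affine function of word length in $\Lambda$. If $\Lambda<\SL_3(k)$, then submultiplicativity shows that $\log\|w\|$ is at most a constant times the length of $w$ in $\Lambda$. So $H$ is undistorted as soon as $\|w\|$ is bounded below by an exponentially growing function of the length of $w$ in $H$.

\begin{proposition}\label{prop:trace}
Let $\Gamma<\SL_3(k)$ be nontrivial, finitely generated, and torsion-free, and let $t=\diag(t_1,t_2,t_3)\in\SL_3(k)$. Suppose there are $C>1$ and $\alpha>0$ such that
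\begin{enumerate}[label=(\roman*)]
\item\label{entries} $|\gamma_{ij}|\geq C^{-1}\|\gamma\|$ for all nontrivial $\gamma\in\Gamma$ and all $i,j$;
\item\label{growth} $\|\gamma\|\geq \exp(\alpha|\gamma|)$ for all $\gamma\in\Gamma$;
\item\label{gap} $|t_1/t_2|>C^2$ and $|t_2/t_3|>C^2$.
\end{enumerate}
Then $t$ has infinite order, $\langle\Gamma,t\rangle=\Gamma*\langle t\rangle$, and this group is undistorted in every finitely generated subgroup of $\SL_3(k)$ containing it.
\end{proposition}

\begin{proof}
Since $\det t=1$, condition \ref{gap} gives $|t_1|^3=|t_1/t_2|\,|t_1/t_3|>C^6$, and likewise $|t_3|^{-3}>C^6$. Hence $\|t^m\|\geq C^{2|m|}$ for all $m\in\mathbb{Z}$, and $t$ has infinite order. Give the abstract free product $\Gamma*\langle t\rangle$ the word length defined by $t$ and the generators of $\Gamma$. By the norm or trace of a word we mean that of the matrix it represents.

Consider first a word $w=\gamma_1t^{m_1}\cdots\gamma_rt^{m_r}$, where $r\geq1$, the $\gamma_s\in\Gamma$ are nontrivial, and the $m_s$ are nonzero. With the convention $i_0=i_r$, we have
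\[
\tr w=\sum_{i_1,\dots,i_r}\ \prod_{s=1}^r(\gamma_s)_{i_{s-1}i_s}\,t_{i_s}^{m_s},
\]
and no term is zero. Put $j_s=1$ if $m_s>0$ and $j_s=3$ if $m_s<0$, so that $|t_{j_s}^{m_s}|=\|t^{m_s}\|$. Take a term with $i_s\neq j_s$ for some $s$, and replace that one index by $j_s$. By \ref{gap}, the factor $t_{i_s}^{m_s}$ grows in absolute value by a factor greater than $C^2$. At most two other factors change, and by \ref{entries} each shrinks by a factor of at most $C$. So the absolute value of the term strictly increases. It follows that the term indexed by $(j_1,\dots,j_r)$ strictly dominates all the others. Setting $\beta=\min\{\alpha,\log C\}$, we get
\[
\|w\|\ \geq\ |\tr w|\ \geq\ \prod_{s=1}^r C^{-1}\|\gamma_s\|\,\|t^{m_s}\|\ \geq\ \prod_{s=1}^r \exp(\alpha|\gamma_s|)\,C^{|m_s|}\ \geq\ \exp(\beta|w|).
\]

Fix a nontrivial $a\in\Gamma$. Any nonempty reduced word takes the form above after we prepend $a$ if it begins with a power of $t$, and append $t$ if it ends with an element of $\Gamma$. This does not decrease its length, and multiplies its norm by at most $\|a\|\,\|t\|$. Hence
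\[
\|w\|\ \geq\ \frac{\exp(\beta|w|)}{\|a\|\,\|t\|}\qquad\text{for all }w\in\Gamma*\langle t\rangle.
\]
The kernel of $\Gamma*\langle t\rangle\to\SL_3(k)$ is therefore finite, and so trivial, since $\Gamma*\langle t\rangle$ is torsion-free. The same inequality shows that the image is undistorted.
\end{proof}

\begin{remark}
The proof gives more than Theorem~\ref{thm:main}. Its conclusion holds whenever $d\geq3$, the group $\Lambda<\SL_d(k)$ is finitely generated and Zariski-dense, and $\Delta'<\Lambda$ is a discrete subgroup isomorphic to $\mathbb{Z}^{d-1}$. Indeed, discreteness was used only for $\Delta'$, and the changes needed for general $d$ are numerical. The plane $P$ becomes the sum-zero hyperplane in $\mathbb{R}^d$, the set $\mathcal{E}$ has $2^d-2$ elements, and the constant $\frac12$ becomes $\frac1{d-1}$. In Proposition~\ref{prop:trace}, one requires $|t_i/t_{i+1}|>C^2$ for all $i<d$, which gives $\|t^{\pm1}\|>C^{d-1}\geq C^2$, and one takes $j_s=d$ when $m_s<0$.
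\end{remark}

\end{document}
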